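\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HNC}{\mathbb{H}^{n}_{\C}}
\newcommand{\PHNC}{\partial\mathbb{H}^{n}_{\C}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Truncated Poincar\'e series and Stein quotients of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

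\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma<\PU(n,1)$ be geometrically finite and torsion-free. Sarem proved that the ball quotient $\HNC/\Gamma$ is holomorphically convex when $\Gamma$ is Gromov-hyperbolic, and Stein when $\Gamma$ has critical exponent less than $2$ or preserves a totally real, totally geodesic submanifold. We give a short proof of this theorem. In the first two cases, an exhaustion is obtained by truncating explicit polynomials and summing their translates. In the totally real case we use Harnack's inequality instead. That argument works for every discrete torsion-free group, and so answers a question of Chen.
\end{abstract}

This article concerns the function theory of the manifolds $\HNC/\Gamma$, where $\HNC$ is the unit ball of $\C^{n}$ and $\Gamma$ is a discrete torsion-free subgroup of its automorphism group $\PU(n,1)$. We write $o$ for the origin and $d$ for the distance of the invariant metric with sectional curvatures in $[-4,-1]$. The \textit{critical exponent} of $\Gamma$ is
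\begin{equation*}
\delta(\Gamma):=\inf\Big\{s\ge0 \ \Big\vert\ \sum_{\gamma\in\Gamma}e^{-sd(o,\gamma o)}<\infty\Big\}.
\end{equation*}
Dey and Kapovich \cite{DK} conjectured that $\HNC/\Gamma$ is Stein whenever $\delta(\Gamma)<2$, and proved it in the convex-cocompact case. Our purpose is to give a simpler proof of the following theorem of Sarem, which allows cusps.

\begin{theoremIntro}[{\cite[Theorem 1]{Sar}}]\label{thm-main}
Suppose that $\Gamma<\PU(n,1)$ is geometrically finite and torsion-free.
\begin{enumerate}[label=(\alph*)]
\item The manifold $\HNC/\Gamma$ is holomorphically convex if $\Gamma$ is Gromov-hyperbolic.
\item It is Stein if $\delta(\Gamma)<2$, and also if $\Gamma$ preserves a totally real, totally geodesic submanifold of $\HNC$.
\end{enumerate}
\end{theoremIntro}

For the last assertion, geometrical finiteness turns out to be unnecessary.

\begin{theoremIntro}\label{thm-real}
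If a discrete torsion-free group $\Gamma<\PU(n,1)$ preserves a totally real, totally geodesic submanifold of $\HNC$, then $\HNC/\Gamma$ is Stein.
\end{theoremIntro}

Here is the idea for the other two assertions. Let $\xi$ be a point at infinity of a Dirichlet domain of $\Gamma$, and realize the ball as a Siegel domain in $\C^{n}$ with $\xi=\infty$. After a quadratic change of variables, a finite-index subgroup $P_1$ of the stabilizer of $\xi$ acts on $\C^{n}$ by Euclidean isometries, cocompactly on a totally real linear subspace. The squared Euclidean distance $\phi$ to this subspace is strictly plurisubharmonic, and geometrical finiteness makes it bounded on the orbit $\Gamma o$. For large $C$, the series
\begin{equation*}
\sum_{\gamma\in P_1\backslash\Gamma}\max(\phi\circ\gamma-C,\,0)
\end{equation*}
is then locally finite, so it defines a plurisubharmonic function on $\HNC/\Gamma$. A sum of such functions is an exhaustion. Cusps and points of the domain of discontinuity are treated alike, the latter being the case $P_1=\{\Id\}$.

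Let us compare this with earlier work. The proof in \cite{Sar} first shows that the cusps are Stein. It does so by reduction to the theorems of Chen \cite{Che} and Miebach \cite{Mie} on unipotent groups, using the formula of Corlette and Iozzi \cite{CI} for the critical exponent of a parabolic group. Following \cite{Che}, it then cuts off exhaustions of the cusps along the thick-thin decomposition, and restores positivity by means of the distance to the convex core. This requires the strict convexity of the squared distance, the Greene--Wu theorem on convex functions, Richberg's regularization and Anderson's theorem on convex hulls. None of these results is used below. Besides the elementary geometry of the ball, we quote three classical facts, all of which are also used in \cite{Sar}: the solution of the Levi problem, the virtual nilpotency of discrete parabolic groups, and the absence of $\Z^{2}$ in hyperbolic groups.

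Several ingredients come from these works. The first two steps of Proposition \ref{prop-parabolic} are a shortened form of the analysis of parabolic groups in \cite[Section 2]{Sar}, with a direct count in place of the formula of \cite{CI}. Letting a parabolic group act on all of $\C^{n}$ is the point of view of \cite{Mie}. The series $\sum(\lVert\gamma z\rVert^{2}-1)$ used when $\delta(\Gamma)<2$ is that of \cite{DK}, and its strict plurisubharmonicity is pointed out in \cite{Sar}. That a Dirichlet domain does not accumulate at conical points is a classical observation, see \cite{BM}. As for Theorem \ref{thm-real}, the case of cocompact lattices of $\PO(n,1)$ goes back to Burns and Shnider \cite[Proposition 6.4]{BS}. Chen \cite{Che} asked about arbitrary discrete torsion-free subgroups of $\PO(n,1)$, and \cite{Sar} settles the geometrically finite and parabolic ones. To our knowledge the general case is new. The conjecture of Dey and Kapovich for geometrically infinite groups is not addressed here.

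Section \ref{sec-prelim} collects definitions and the quoted results. The function $\phi$ is constructed in Section \ref{sec-parabolic}, and the exhaustion in Section \ref{sec-gf}, which ends with the proof of Theorem \ref{thm-main}. Section \ref{sec-real} proves Theorem \ref{thm-real} and depends only on Section \ref{sec-prelim}.

\tableofcontents

\section{Generalities on quotients of the ball}\label{sec-prelim}

We state the criterion by which holomorphic convexity will be proved, and then the facts that we need about discrete groups.

\subsection{Exhaustion functions and Stein manifolds}

All plurisubharmonic functions in this article are continuous. Such a function is \textit{strictly plurisubharmonic} if, in a chart around each point, it remains plurisubharmonic after subtraction of $\epsilon\lVert z\rVert^{2}$ for some $\epsilon>0$. This property is preserved by adding a plurisubharmonic function and by taking the exponential. An \textit{exhaustion} is a continuous real function $f$ whose sublevel sets $\{f\le C\}$ are compact.

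\begin{theorem*}[Grauert \cite{Gra}, Narasimhan \cite{Nar}]
Let $f$ be an exhaustion of a complex manifold $X$. If $f$ is strictly plurisubharmonic outside a compact set, then $X$ is holomorphically convex. If $f$ is strictly plurisubharmonic everywhere, then $X$ is Stein.
\end{theorem*}

\subsection{Discrete subgroups and geometrical finiteness}

Our references for the geometry of the ball are \cite{CG,Gol}. With $\langle x,y\rangle=\sum x_j\overline{y_j}$, the distance is given by
\begin{equation}\label{eq-distance}
\cosh^{2}d(x,y)=\frac{\lvert1-\langle x,y\rangle\rvert^{2}}{(1-\lVert x\rVert^{2})(1-\lVert y\rVert^{2})}.
\end{equation}
If a sequence converges to a point of the sphere $\PHNC$, so does any sequence at bounded distance from it, with the same limit. Since the curvature is at most $-1$, each side of an ideal triangle lies in the $1$-neighborhood of the union of the other two.

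Let $\Gamma<\PU(n,1)$ be discrete and torsion-free. For $R\ge0$ we put
\begin{equation*}
O_R:=\{z\in\HNC\mid d(z,\Gamma o)\le R\}.
\end{equation*}
The set of accumulation points of $O_R$ on the sphere does not depend on $R$. It is the \textit{limit set} $\Lambda$ of $\Gamma$. A point $\xi\in\Lambda$ is \textit{conical} if some sequence in $\Gamma o$ tends to $\xi$ within bounded distance of a geodesic ray. It is \textit{bounded parabolic} if it is fixed by a parabolic element of $\Gamma$ and its stabilizer in $\Gamma$ acts cocompactly on $\Lambda\setminus\{\xi\}$. We use the same definition of geometrical finiteness as \cite{Sar}.

\begin{definition}[{\cite[Definition F2]{Bow95}}]
A discrete group is \textit{geometrically finite} if each of its limit points is conical or bounded parabolic.
\end{definition}

A subgroup of $\PU(n,1)$ is \textit{parabolic} if it fixes a point of the sphere and preserves the horospheres centered there. We allow the trivial group. The two facts that we quote from group theory are the following.
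\begin{itemize}
\item A discrete parabolic group has a nilpotent subgroup of finite index. This is a consequence of the Margulis lemma, see \cite{Bow93} and \cite[Section 4]{Bow95}.
\item A Gromov-hyperbolic group has no subgroup isomorphic to $\Z^{2}$, see \cite[Corollary III.$\Gamma$.3.10]{BH}.
\end{itemize}

\section{Barriers for discrete parabolic subgroups}\label{sec-parabolic}

After fixing coordinates, we construct the function $\phi$ of the introduction.

\subsection{Siegel coordinates}

Let $\xi\in\PHNC$, and rotate the ball so that $\xi=(1,0,\dots,0)$. The \textit{Siegel coordinates} at $\xi$ and the \textit{height} $t$ are
\begin{equation*}
w=\frac{1+z_1}{1-z_1},\qquad u=\frac{(z_2,\dots,z_n)}{1-z_1},\qquad
t=\re w-\lVert u\rVert^{2}=\frac{1-\lVert z\rVert^{2}}{\lvert1-\langle z,\xi\rangle\rvert^{2}}.
\end{equation*}
They identify $\HNC$ with $S:=\{t>0\}\subset\C\times\C^{n-1}$, and the closed ball minus $\xi$ with $\overline S=\{t\ge0\}$. We have $o=(1,0)$ and
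\begin{equation}\label{eq-distance-siegel}
\cosh^{2}d(o,\cdot)=\frac{\lvert w+1\rvert^{2}}{4t}.
\end{equation}
The geodesic from a boundary point $(w,u)$ to $\xi$ is $\{(w+s,u)\mid s>0\}$, and $t=s$ along it. Since $-\frac12\log t$ is a Busemann function at $\xi$, we have
\begin{equation}\label{eq-height}
t(x)\le e^{2d(x,y)}\,t(y),
\end{equation}
and an automorphism fixing $\xi$ multiplies $t$ by a constant. Those which preserve $t$ form the group $G$ of the affine maps
\begin{equation*}
(A,b,c):(w,u)\longmapsto\big(w+2\langle Au,b\rangle+\lVert b\rVert^{2}+ic,\ Au+b\big),
\end{equation*}
where $A\in\mathrm U(n-1)$, $b\in\C^{n-1}$ and $c\in\R$. They compose according to
\begin{equation}\label{eq-law}
(A,b,c)(A',b',c')=\big(AA',\ b+Ab',\ c+c'+2\im\langle Ab',b\rangle\big).
\end{equation}
Thus the parabolic groups at $\xi$ are the subgroups of $G$.

A subset of $\overline S$ will be called \textit{bounded} if it is bounded in the coordinates $(w,u)$, that is, if it does not accumulate at $\xi$. As $\lVert u\rVert^{2}\le\lvert w\rvert$ on $\overline S$, it is enough that $w$ be bounded on it. Given $P<G$, a subset is \textit{bounded modulo $P$} if it is contained in $P\cdot K$ for some bounded set $K$. This notion is unchanged when $P$ is replaced by a finite-index subgroup.

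\subsection{Construction of barriers}

\begin{definition}
A \textit{barrier} for a group $P<G$ is a continuous function $\phi:\overline S\to\R$ which is strictly plurisubharmonic on $S$, is invariant under a finite-index subgroup of $P$, and has all its sublevel sets bounded modulo $P$.
\end{definition}

For example, $\lvert w\rvert^{2}+\lVert u\rVert^{2}$ is a barrier for the trivial group.

\begin{proposition}\label{prop-parabolic}
Let $P$ be a discrete subgroup of $G$. If $P$ contains no copy of $\Z^{2}$, or if $\delta(P)<2$, then $P$ has a barrier.
\end{proposition}

\begin{proof}
We write $p=(A_p,b_p,c_p)$ for $p\in P$. The statement is invariant under conjugation in $G$.

\underline{Step 1.} After a conjugation, $P$ has a finite-index subgroup $P_1$ such that
\begin{equation}\label{eq-normal-form}
A_pb_q=b_q\quad\text{for all }p,q\in P_1.
\end{equation}

Let $P_0<P$ be nilpotent of finite index. The closure of $\{A_p\mid p\in P_0\}$ is a compact nilpotent Lie group, so its identity component $T$ is a torus of finite index in it. Put $P_1:=\{p\in P_0\mid A_p\in T\}$, and conjugate so that $T$ is diagonal. Then $P_1$ acts on each coordinate $u_j$ through a nilpotent group $N_j$ of orientation-preserving isometries of $\C$.

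If $N_j$ contains a nontrivial rotation, then $N_j$ has a fixed point. Indeed, a nontrivial central element of $N_j$ fixes the center of this rotation and no other point, so the whole group fixes that center. Conjugating by some $(\Id,b,0)$, we move all these fixed points to $0$. Now each $N_j$ consists either of translations or of rotations about $0$, and \eqref{eq-normal-form} follows.

\underline{Step 2.} We have $\im\langle b_q,b_p\rangle=0$ for all $p,q\in P_1$.

Suppose that $\beta:=\im\langle b_q,b_p\rangle\ne0$. By \eqref{eq-law} and \eqref{eq-normal-form}, the commutator $\tau:=pqp^{-1}q^{-1}$ is the central element $(\Id,0,4\beta)$, and
\begin{equation*}
p^{j}q^{k}\tau^{l}=\big(A_p^{j}A_q^{k},\ jb_p+kb_q,\ jc_p+kc_q+(2jk+4l)\beta\big)\qquad(j,k,l\in\Z).
\end{equation*}
As $\beta\neq0$, the vectors $b_p,b_q$ are independent over $\R$ and these elements are pairwise distinct. In particular $p$ and $\tau$ generate a copy of $\Z^{2}$. Moreover, the $m^{4}$ elements $g=p^{j}q^{k}\tau^{l}$ with $1\le j,k\le m$ and $1\le l\le m^{2}$ satisfy, by \eqref{eq-distance-siegel},
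\begin{equation*}
e^{d(o,go)}\le2\cosh d(o,go)=\big\lvert2+\lVert b_g\rVert^{2}+ic_g\big\rvert\le Cm^{2},
\end{equation*}
with $C$ independent of $m$. Hence $\sum_{g\in P}e^{-sd(o,go)}\ge C^{-s}m^{4-2s}$ for all $m\ge1$ and $s\ge0$, so that $\delta(P)\ge2$. Both of the possible hypotheses on $P$ are therefore violated.

\underline{Step 3.} Definition of the barrier.

By Step 2, a Euclidean orthonormal basis of the real span of $\{b_p\mid p\in P_1\}$ is also orthonormal for the Hermitian product. After a unitary conjugation, this span is thus $\R^{k}\times\{0\}\subset\C^{n-1}$ for some $k$, and each $A_p$ fixes it pointwise by \eqref{eq-normal-form}. Set
\begin{equation*}
\widetilde w:=w-(u_1^{2}+\dots+u_k^{2}).
\end{equation*}
The map $(w,u)\mapsto(\widetilde w,u)$ is a biholomorphism of $\C^{n}$. An element $p\in P_1$ increases $u_1^{2}+\dots+u_k^{2}$ by $2\langle A_pu,b_p\rangle+\lVert b_p\rVert^{2}$, so in the new coordinates it is the Euclidean isometry
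\begin{equation*}
(\widetilde w,u)\longmapsto(\widetilde w+ic_p,\ A_pu+b_p).
\end{equation*}
Let $E\subset i\R\times\R^{k}\times\{0\}$ be the real span of the vectors $(ic_p,b_p)$, $p\in P_1$, and let $\phi$ be the squared Euclidean distance to $E$ in these coordinates. The group $P_1$ preserves $E$ and acts on it by translations which span $E$, hence cocompactly. Therefore $\phi$ is $P_1$-invariant and its sublevel sets are bounded modulo $P_1$. Finally, $\phi$ is a real quadratic form in $(\widetilde w,u)$, so its Levi form is $v\mapsto\frac12(\phi(v)+\phi(iv))$. This is positive definite because $E\cap iE=\{0\}$.
\end{proof}

\section{Exhaustions of geometrically finite quotients}\label{sec-gf}

Throughout this section $\Gamma$ is geometrically finite and torsion-free. We prove the following proposition and deduce Theorem \ref{thm-main}.

\begin{proposition}\label{prop-exhaustion}
If every parabolic subgroup of $\Gamma$ has a barrier, then $\HNC/\Gamma$ has a plurisubharmonic exhaustion which is strictly plurisubharmonic outside a compact set.
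\end{proposition}

\subsection{Proof of Proposition \ref{prop-exhaustion}}

The Dirichlet domain
\begin{equation*}
D:=\{x\in\HNC\mid d(x,o)\le d(x,\gamma o)\text{ for all }\gamma\in\Gamma\}
\end{equation*}
is closed in $\HNC$ and meets every orbit. Let $D_\infty$ be the compact set of its accumulation points on the sphere.

\begin{lemma}\label{lem-dirichlet}
Let $\xi\in D_\infty$, and use Siegel coordinates at $\xi$. There is a subgroup $P<\Gamma\cap G$ with the following properties.
\begin{enumerate}
\item For every $R\ge0$, the set $O_R$ is bounded modulo $P$.
\item A subset of $D$ which is bounded modulo $P$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The second property holds for any $P<\Gamma\cap G$. Indeed, for $x\in D$ and $p\in P$ we have $d(o,x)\le d(o,px)$ and $t(px)=t(x)$, so \eqref{eq-distance-siegel} gives $\lvert w(x)+1\rvert\le\lvert w(px)+1\rvert$.

We turn to the first property. If $\xi\notin\Lambda$, then $O_R$ is bounded and we take $P$ trivial. Assume that $\xi\in\Lambda$, and let $P$ be its stabilizer in $\Gamma$. For $a\in\Gamma o$ and $x\in D$, Formula \eqref{eq-distance} turns $d(x,o)\le d(x,a)$ into $1-\lVert a\rVert^{2}\le\lvert1-\langle a,x\rangle\rvert^{2}$. Letting $x\to\xi$ we find $t(a)\le1$, and then by \eqref{eq-height}
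\begin{equation}\label{eq-height-bound}
t\le e^{2R}\quad\text{on }O_R,\text{ for every }R\ge0.
\end{equation}
It follows that no element of $P$ multiplies $t$ by a constant other than $1$, so $P<G$. It also follows that $\xi$ is not conical, since $t\to\infty$ along rays tending to $\xi$. Hence $\xi$ is bounded parabolic, and $\Lambda\setminus\{\xi\}=P\cdot K$ for a bounded set $K$.

If $\Lambda=\{\xi\}$, then $\Gamma=P$ and the first property is clear. Otherwise, fix a geodesic $\ell$ with both endpoints in $\Lambda$, and put $r:=R+d(o,\ell)+1$. Any $y\in O_R$ is within distance $r-1$ of a translate $\gamma\ell$ with $\gamma\in\Gamma$. Consider the ideal triangle, possibly degenerate, with side $\gamma\ell$ and opposite vertex $\xi$. Since it is thin, $y$ is within distance $r$ of a point $y'$ on a geodesic joining some $\zeta\in\Lambda\setminus\{\xi\}$ to $\xi$. Moving $y$ by an element of $P$, we may assume that $\zeta\in K$. As $y'\in O_{R+r}$, Inequality \eqref{eq-height-bound} places $y'$ in the bounded set
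\begin{equation*}
K':=\{(w+s,u)\mid(w,u)\in K,\ 0<s\le e^{2(R+r)}\}.
\end{equation*}
Thus $y$ lies in the $r$-neighborhood of $K'$ for the distance $d$. This neighborhood is bounded, since it has the same accumulation points on the sphere as $K'$.
\end{proof}

\begin{lemma}\label{lem-series}
Assume that every parabolic subgroup of $\Gamma$ has a barrier, and let $\xi\in D_\infty$ and $R\ge0$. There are a $\Gamma$-invariant plurisubharmonic function $v\ge0$ on $\HNC$ vanishing on $O_R$, and an open neighborhood $V$ of $\xi$ in the closed ball, such that $v$ is greater than $1$ and strictly plurisubharmonic near every point of $V\cap D$.
\end{lemma}

\begin{proof}
Let $P$ be given by Lemma \ref{lem-dirichlet}, and let $\phi$ be a barrier for $P$, invariant under the finite-index subgroup $P_1$. Since $\phi$ is continuous on $\overline S$ and $O_R$ is bounded modulo $P_1$, the number $C:=1+\sup_{O_R}\phi$ is finite. Define
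\begin{equation*}
v(z):=\sum_{P_1\gamma\,\in\,P_1\backslash\Gamma}\max\big(\phi(\gamma z)-C,\,0\big).
\end{equation*}

We claim that on each ball $\{d(o,\cdot)\le r\}$ all but finitely many terms vanish. If not, there are distinct cosets $P_1\gamma_j$ and points $z_j$ of this ball with $\phi(\gamma_jz_j)>C$. As $O_r$ is bounded modulo $P_1$, we can choose the representatives $\gamma_j$ so that the sequence $(\gamma_jz_j)$ is bounded. The $\gamma_j$ are distinct and $\Gamma$ is discrete, so a subsequence converges to a point $\zeta\ne\xi$ of the sphere. Along this subsequence, $\gamma_jo\to\zeta$ as well. By continuity of $\phi$ at $\zeta$, the first sequence gives $\phi(\zeta)\ge C$ and the second gives $\phi(\zeta)\le C-1$. This contradiction proves the claim.

Consequently $v$ is continuous and plurisubharmonic. By construction it is $\Gamma$-invariant and vanishes on $O_R$. On the open set $U:=\{\phi>C+1\}\cap S$, the term of the trivial coset is greater than $1$ and strictly plurisubharmonic, and hence so is $v$. Finally, $D\setminus U$ lies in a sublevel set of $\phi$, so it is bounded by the second part of Lemma \ref{lem-dirichlet}. It therefore misses some neighborhood $V$ of $\xi$.
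\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exhaustion}]
Fix an integer $R\ge1$. Finitely many of the sets $V$ given by Lemma \ref{lem-series} cover $D_\infty$, and the part of $D$ that they leave uncovered is a compact subset of $\HNC$. Adding the corresponding functions $v$, we get a plurisubharmonic function $v_R\ge0$ on $\HNC/\Gamma$. It vanishes on $O_R/\Gamma$, and it is greater than $1$ and strictly plurisubharmonic outside a compact set $K_R$. Every compact subset of $\HNC/\Gamma$ lies in $O_R/\Gamma$ for large $R$, so the sum
\begin{equation*}
\Psi:=\sum_{R\ge1}v_R
\end{equation*}
is locally finite. It is plurisubharmonic, and strictly so outside $K_1$. It is an exhaustion because $\Psi>m$ outside $K_1\cup\dots\cup K_m$.
\end{proof}

\begin{remark}
If $\HNC/P$ is Stein, with strictly plurisubharmonic exhaustion $f$, then $(w,u)\mapsto f(w+1,u)$ is a barrier for $P$. Indeed the translation $w\mapsto w+1$, which also appears in \cite[Lemma 3.1]{Sar}, commutes with $G$ and maps $\overline S$ into $S$. Proposition \ref{prop-exhaustion} thus also gives the main implication of \cite[Theorem 4]{Sar}: if $\HNC/P$ is Stein for every parabolic $P<\Gamma$, then $\HNC/\Gamma$ is holomorphically convex.
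\end{remark}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\Gamma$ is Gromov-hyperbolic, none of its subgroups contains $\Z^{2}$. If $\delta(\Gamma)<2$, all its subgroups have critical exponent less than $2$. In both cases, Propositions \ref{prop-parabolic} and \ref{prop-exhaustion} provide a plurisubharmonic exhaustion $\Psi$ of $\HNC/\Gamma$ which is strictly plurisubharmonic outside a compact set. The theorem of Grauert and Narasimhan now gives (a).

When $\delta(\Gamma)<2$, consider as in \cite{DK} the series
\begin{equation*}
\psi(z):=\sum_{\gamma\in\Gamma}\big(\lVert\gamma z\rVert^{2}-1\big)
\end{equation*}
on the unit ball. It converges locally uniformly, because
\begin{equation*}
0<1-\lVert\gamma z\rVert^{2}=\cosh^{-2}d(o,\gamma z)\le4e^{2d(o,z)}e^{-2d(o,\gamma o)}.
\end{equation*}
Each term is strictly plurisubharmonic, so $\psi$ is a $\Gamma$-invariant strictly plurisubharmonic function. Then $\Psi+e^{\psi}$ is a strictly plurisubharmonic exhaustion of $\HNC/\Gamma$, which is therefore Stein. The remaining case of (b) is contained in Theorem \ref{thm-real}, proved in the next section.
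\end{proof}

\section{Discrete subgroups preserving a totally real submanifold}\label{sec-real}

As usual, totally geodesic submanifolds are understood to be connected and complete. Up to an automorphism of the ball, a totally real one is of the form
\begin{equation*}
L=\HNC\cap(\R^{k}\times\{0\}),\qquad0\le k\le n.
\end{equation*}
Its stabilizer $H$ is the image of $\mathrm O(k,1)\times\mathrm U(n-k)$ in $\PU(n,1)$, and it acts transitively on $L$, see \cite{CG}. Our exhaustion is the sum of two functions. The first controls the distance to $L$, and plays the role of the squared distance function in \cite{Che}. The second controls the distance to the orbit $\Gamma o$ within $L$.

\begin{proof}[Proof of Theorem \ref{thm-real}]
We may assume that $\Gamma<H$, so that $\Gamma o\subset L$. The polynomial
\begin{equation*}
q(z):=1-z_1^{2}-\dots-z_k^{2}
\end{equation*}
has positive real part on the ball, and it equals $\cosh^{-2}d(o,\cdot)$ on $L$.

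\underline{Step 1.} The function $\rho(z):=\lvert q(z)\rvert/(1-\lVert z\rVert^{2})$ is $H$-invariant and strictly plurisubharmonic, and
\begin{equation}\label{eq-rho}
\rho(z)\ge\cosh^{2}d(z,L).
\end{equation}

In homogeneous coordinates $z_j=Z_j/Z_0$ we have
\begin{equation*}
\rho=\frac{\lvert Z_0^{2}-Z_1^{2}-\dots-Z_k^{2}\rvert}{\lvert Z_0\rvert^{2}-\lvert Z_1\rvert^{2}-\dots-\lvert Z_n\rvert^{2}},
\end{equation*}
which shows the invariance. Next, $\log\rho$ is the sum of the pluriharmonic function $\log\lvert q\rvert$ and the strictly plurisubharmonic function $-\log(1-\lVert z\rVert^{2})$. To prove \eqref{eq-rho} we may assume, by invariance, that the point of $L$ closest to $z$ is $o$. Then $z$ is orthogonal to $\R^{k}\times\{0\}$ for the Euclidean scalar product, so $z_1,\dots,z_k$ are purely imaginary and $q(z)\ge1$. Hence $\rho(z)\ge(1-\lVert z\rVert^{2})^{-1}=\cosh^{2}d(z,o)$.

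\underline{Step 2.} There is a positive $\Gamma$-invariant plurisubharmonic function $\Phi$ on $\HNC$ such that
\begin{align}
\Phi(x)&\le e^{2d(x,y)}\,\Phi(y)&&\text{for all }x,y\in\HNC,\label{eq-harnack}\\
\Phi(x)&\ge\cosh^{2}d(x,\Gamma o)&&\text{for all }x\in L.\label{eq-Phi}
\end{align}

Let $\mathcal F$ be the family of the positive pluriharmonic functions $h$ on the ball such that $h\le1$ on $\Gamma o$, and put $\Phi:=\sup_{h\in\mathcal F}h$. The family contains the constant $1$ and is $\Gamma$-invariant, so $\Phi$ is positive and $\Gamma$-invariant. Harnack's inequality on the complex geodesic through $x$ and $y$ reads $h(x)\le e^{2d(x,y)}h(y)$. Taking $y=o$ shows that $\Phi$ is finite, and taking suprema gives \eqref{eq-harnack}. In particular $\Phi$ is continuous. Being a continuous supremum of pluriharmonic functions, it is plurisubharmonic.

Given $x\in L$, choose $g\in H$ with $gx=o$, and consider the positive pluriharmonic function
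\begin{equation*}
h:=\cosh^{2}d(x,\Gamma o)\cdot\re(q\circ g).
\end{equation*}
For $a\in\Gamma o$ we have $ga\in L$, so $q(ga)=\cosh^{-2}d(x,a)$ and $h(a)\le1$. Thus $h\in\mathcal F$. Since $q(gx)=1$, this proves \eqref{eq-Phi}.

\underline{Step 3.} The function $\rho+\Phi$ is an exhaustion of $\HNC/\Gamma$.

Suppose that $\rho(z)+\Phi(z)\le C$, and let $x$ be the point of $L$ closest to $z$. By \eqref{eq-rho} we have $e^{2d(x,z)}\le4C$. By \eqref{eq-Phi} and \eqref{eq-harnack}, it follows that
\begin{equation*}
\cosh^{2}d(x,\Gamma o)\le\Phi(x)\le4C^{2}.
\end{equation*}
Hence $z\in O_R$ for some $R$ depending only on $C$, and $O_R/\Gamma$ is compact. So $\rho+\Phi$ is a strictly plurisubharmonic exhaustion, and $\HNC/\Gamma$ is Stein.
\end{proof}

\end{document}
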